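\documentclass[11pt,twoside]{amsart}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem*{The*}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Knotted vortex membranes]{Knotted vortex membranes that rotate rigidly}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Kida showed that a closed vortex filament can be knotted and yet keep its
  shape under the localized induction equation. We prove the same for vortex
  membranes, that is, for surfaces in $\R^4$ moving by the skew mean curvature
  flow: infinitely many knot types contain an embedded torus that rotates
  rigidly. By contrast, the only closed embedded membranes that translate are
  round spheres.
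\end{abstract}

\maketitle

\section{Introduction}

The localized induction equation $\dot\gamma=\gamma'\times\gamma''$ of Da Rios
\cite{DR} models the motion of a thin vortex filament in $\R^3$. Its simplest
closed solution is the circle, which translates along its axis. Kelvin
\cite{Ke} expected that vortices in steady motion can also be knotted. For the
localized induction equation this was confirmed by Kida \cite{Ki}, who
determined the rigidly moving filaments in terms of elliptic functions and
found torus knots among them, see also \cite{IS}.

The equation makes sense for every oriented immersion
$f\colon M^n\to\R^{n+2}$. It then reads
\[ \dot f^\perp = JH, \]
where $H$ is the mean curvature vector and $J$ is the quarter turn of the
normal plane. This \emph{skew mean curvature flow} appears in the work of
Jerrard \cite{Je} on superfluid vortices and of Haller and Vizman \cite{HV} on
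nonlinear Grassmannians. Shashikanth \cite{Sh} and Khesin \cite{Kh} derived it
as the law of motion of vortex membranes in an ideal fluid, and Song and Sun
\cite{SS} proved short time existence for closed surfaces in $\R^4$.

Few closed solutions are understood when $n\geq2$. A hypersurface of constant
mean curvature in a hyperplane translates, but it is embedded only if it is a
round sphere. Products of two round spheres can be evolved explicitly, see
Khesin and Yang \cite{KY}, but they do not keep their shape. Kida's method is
not available, since no counterpart is known to the integrability of the
filament equation found by Hasimoto \cite{Ha}. To our knowledge it has remained
undecided whether any closed embedded membrane other than the round sphere
moves rigidly, and in particular whether Kelvin's knotted vortices exist for
this flow.

We answer both questions for surfaces.

\begin{The*}
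  There are embedded real analytic tori in $\R^4$, of infinitely many knot
  types, that rotate rigidly under the skew mean curvature flow.
\end{The*}

The tori are preimages of space curves under the Hopf map $\R^4\to\R^3$, and
their knot groups are those of torus knots. The reduction follows Hsiang and
Lawson \cite{HL} and extends Pinkall's Hopf tori \cite{Pi} from spherical
curves to space curves. It turns the problem into the motion of a charged
particle in a magnetic field, and we obtain closed orbits by balancing two
drifts of the kind familiar from guiding centre theory \cite{No}. In the
appendix we show that in every dimension $n\geq2$ there are also embedded
spheres, not round, that perform a screw motion. We do not know whether an
embedded surface of genus at least two can move rigidly.

\section{Skew Mean Curvature Flow}

Let $M$ be a closed connected oriented manifold of dimension $n\geq2$ and
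$f\colon M\to\R^{n+2}$ an immersion. We use the convention $H=\Delta f$, so
that the first variation of volume in the direction $V$ is
$-\int\langle H,V\rangle$. The normal planes are oriented, and $J$ denotes
their rotation by $\pi/2$. Reversing the orientation of $M$ changes the sign of
$J$.

We call $f$ \emph{stationary} with respect to a Killing field $K$ of
$\R^{n+2}$ if
\begin{equation}\label{eq:stationary}
  JH=K^\perp .
\end{equation}
Both $H$ and $J$ are equivariant under orientation preserving isometries, and
$K$ is invariant under its own flow $\Phi_t$. Hence \eqref{eq:stationary} holds
if and only if $\Phi_t\circ f$ is a solution of the skew mean curvature flow.

The following elementary observation shows that new embedded examples can
neither translate nor lie in a hyperplane.

\begin{Pro}\label{pro:rigid}
  Let $f$ be stationary with respect to $K$.
  \begin{enumerate}
  \item If $K$ is constant, then $K\neq0$ and $f$ is a hypersurface of
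    constant mean curvature in a hyperplane perpendicular to $K$.
  \item If $f$ is an embedding, and if $K$ is constant or $f(M)$ lies in a
    hyperplane, then $f(M)$ is a round sphere.
  \end{enumerate}
\end{Pro}

\begin{proof}
  (1) There are no closed minimal submanifolds of Euclidean space, so
  $K\neq0$. By \eqref{eq:stationary},
  \[ \Delta\langle f,K\rangle=\langle H,K^\perp\rangle=\langle H,JH\rangle=0. \]
  Thus $\langle f,K\rangle$ is constant. Then $K$ is normal to $f$, and
  $|H|=|K|$.

  (2) By (1) we may assume that $f(M)$ lies in a hyperplane, which we identify
  with $\R^{n+1}$. Let $e$ be a unit normal of the hyperplane,
  $\Omega\subset\R^{n+1}$ the domain bounded by $f(M)$, and $\nu$ its outer
  normal. Write $H=k\nu$. The $e$--component of \eqref{eq:stationary} is
  $k=\pm\langle K,e\rangle$. Since $K$ is affine, $k=c+\langle a,f\rangle$ with
  $c\in\R$ and $a\in\R^{n+1}$. The divergence theorem gives
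  \[ 0=\int_M\Delta f=\int_M(c+\langle a,f\rangle)\,\nu
     =\operatorname{vol}(\Omega)\,a. \]
  So $k$ is constant, and $f(M)$ is a round sphere by Alexandrov's theorem
  \cite{Al}.
\end{proof}

\section{Hopf Tori over Space Curves}

We identify $\R^4=\C^2$ and $\R^3=\C\times\R$, and put $e=(0,1)\in\R^3$. The
\emph{Hopf map} is
\[ h\colon\C^2\to\R^3,\qquad
   h(z_1,z_2)=\bigl(z_1\bar z_2,\ \tfrac12(|z_1|^2-|z_2|^2)\bigr). \]
It satisfies $|h(z)|=\frac12|z|^2$. Over $\R^3\setminus\{0\}$ it is a principal
circle bundle, whose fibre $\{e^{i\theta}z\}$ through $z$ has length
$2\pi|z|$. On the \emph{horizontal space} $(iz)^\perp$ the differential $dh_z$
is $|z|$ times an isometry onto $\R^3$. Indeed, $h$ intertwines the action of
$SU(2)$ on $\C^2$ with its action on $\R^3$ by rotations, so it suffices to
check this at $z=(t,0)$ with $t>0$, where
$dh(w_1,w_2)=t\,(\bar w_2,\operatorname{Re}w_1)$.

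Let $\gamma$ be an embedded closed curve in $\R^3\setminus\{0\}$ with arc
length $s$ and unit tangent $T$. Its preimage $M_\gamma=h^{-1}(\gamma)$ is a
principal circle bundle over a circle, hence an embedded torus. The normal
plane of $M_\gamma$ is horizontal, and $dh$ maps it conformally onto $T^\perp$.
We orient $M_\gamma$ so that
\begin{equation}\label{eq:J}
  dh(J\xi)=T\times dh(\xi)
\end{equation}
for all normal vectors $\xi$.

\begin{Lem}\label{lem:H}
  The mean curvature vector of $M_\gamma$ satisfies $dh(H)=2|\gamma|\,T_s$.
\end{Lem}

\begin{proof}
  The length elements of $M_\gamma$ along and across the fibres are
  $|z|\,d\theta$ and $ds/|z|$. So the area element is $d\theta\,ds$, and the
  area of $M_\gamma$ is $2\pi$ times the length of $\gamma$.

  Let $V$ be a normal field along $\gamma$. The normal velocity of the family
  $M_{\gamma+tV}$ at $t=0$ is the horizontal lift $\tilde V$ of $V$. Comparing
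  the first variations of area and length gives
  \[ \int_{M_\gamma}\langle H,\tilde V\rangle\,d\theta\,ds
     =2\pi\int_\gamma\langle T_s,V\rangle\,ds . \]
  By symmetry $dh(H)$ is constant along the fibres. It is normal to $\gamma$,
  and $\langle H,\tilde V\rangle=\langle dh(H),V\rangle/|z|^2$ with
  $|z|^2=2|\gamma|$. As $V$ is arbitrary, the claim follows.
\end{proof}

Thus the tori $M_\gamma$ move by the skew mean curvature flow when $\gamma$
moves by the localized induction equation with its speed multiplied by
$2|\gamma|$. The next lemma describes rotating solutions as trajectories of a
charged particle.

\begin{Lem}\label{lem:magnetic}
  Suppose that $\gamma$ has a regular parametrization satisfying
  \begin{equation}\label{eq:magnetic}
    \ddot\gamma=B(\gamma)\times\dot\gamma,\qquad B(y)=\frac{e\times y}{|y|}.
  \end{equation}
  Then the speed $\sigma=|\dot\gamma|$ is constant, and $M_\gamma$ is
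  stationary with respect to the rotation field $K(z)=\frac2\sigma(iz_1,0)$.
\end{Lem}

\begin{proof}
  The speed is constant because $\ddot\gamma\perp\dot\gamma$. Hence
  $T_s=\sigma^{-1}B\times T$ and $T\times T_s=\sigma^{-1}B^\perp$, where
  $B^\perp$ is the part of $B$ normal to $\gamma$. By \eqref{eq:J} and
  Lemma~\ref{lem:H},
  \[ dh(JH)=2|\gamma|\,T\times T_s=\tfrac2\sigma\,(e\times\gamma)^\perp . \]
  On the other hand, $dh(iz_1,0)=(iz_1\bar z_2,0)=e\times h(z)$. Since $dh$
  maps the tangent plane of $M_\gamma$ to $\R T$ and the normal plane to
  $T^\perp$, we also have $dh(K^\perp)=\frac2\sigma(e\times\gamma)^\perp$. Now
  \eqref{eq:stationary} follows because $dh$ is injective on the normal plane.
\end{proof}

The torus inherits the knot group of the curve.

\begin{Lem}\label{lem:group}
  The Hopf map induces an isomorphism
  $\pi_1(\R^4\setminus M_\gamma)\cong\pi_1(\R^3\setminus\gamma)$.
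\end{Lem}

\begin{proof}
  Removing a point from a manifold of dimension at least three does not change
  the fundamental group. We may therefore replace the two complements by
  $X=\R^3\setminus(\gamma\cup\{0\})$ and $Y=h^{-1}(X)$. The circle bundle
  $Y\to X$ gives the exact sequence
  \[ \pi_1(S^1)\to\pi_1(Y)\to\pi_1(X)\to1 . \]
  A small 3--sphere about the origin is contained in $Y$ and is a union of
  fibres. Since it is simply connected, the first map is trivial.
\end{proof}

\section{Stationary Knotted Tori}

We now prove the theorem of the introduction in the following precise form.

\begin{The}\label{th:main}
  There is $\delta>0$ with the following property. For all coprime positive
  integers $p$ and $q$ with $p<\delta q$, there is an embedded real analytic
  torus $M_{p,q}\subset\C^2$ that is stationary with respect to
  $K(z)=\omega(iz_1,0)$ for some $\omega>0$ and satisfies
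  \[ \pi_1(\C^2\setminus M_{p,q})\cong\langle a,b\mid a^p=b^q\rangle . \]
\end{The}

For coprime $2\leq p<q$ these groups are non--abelian and pairwise
non--isomorphic \cite{Sc}, whereas an unknotted torus has group $\Z$. This
gives:

\begin{Cor}
  Infinitely many isotopy classes of knotted tori in $\R^4$ contain a torus
  that rotates rigidly under the skew mean curvature flow.
\end{Cor}

By Lemmas~\ref{lem:magnetic} and \ref{lem:group} we have to find torus knots
among the solutions of \eqref{eq:magnetic}. In cylindrical coordinates
$\gamma=(re^{i\psi},x)$, with positively oriented frame $(e_r,e_\psi,e)$, the
field is $B=b\,e_\psi$ with $b=r/\sqrt{r^2+x^2}$. Hence
$B\times\dot\gamma=b\,(\dot x\,e_r-\dot r\,e)$, and \eqref{eq:magnetic} is
equivalent to
\begin{equation}\label{eq:cylindrical}
  \ddot r=\frac{\ell^2}{r^3}+b\,\dot x,\qquad
  \ddot x=-b\,\dot r,\qquad
  \dot\psi=\frac{\ell}{r^2}
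\end{equation}
with a constant $\ell$.

We look for solutions far from the axis and near the plane $x=0$. Putting
$r=\varepsilon^{-1}+u$, the first two equations become
\begin{equation}\label{eq:reduced}
  \ddot u=\frac{\varepsilon^3\ell^2}{(1+\varepsilon u)^3}+b\,\dot x,\qquad
  \ddot x=-b\,\dot u,\qquad
  b=\Bigl(1+\frac{\varepsilon^2x^2}{(1+\varepsilon u)^2}\Bigr)^{-1/2}.
\end{equation}
This system depends analytically on $\varepsilon$, also at $\varepsilon=0$,
where its nonconstant solutions are circles. For $\varepsilon>0$ these circles
drift in the $x$--direction. One drift is caused by the centrifugal term and
another by the dependence of $b$ on $u$. Both have order $\varepsilon^3$, and
they cancel for a suitable $\ell$.

\begin{Lem}\label{lem:periodic}
  There are real analytic functions $\ell(\varepsilon)$ and
  $\tau(\varepsilon)$, defined near $\varepsilon=0$ with $\ell(0)=1/\sqrt8$ and
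  $\tau(0)=\pi$, such that the solution of \eqref{eq:reduced} with
  $\ell=\ell(\varepsilon)$ and
  \begin{equation}\label{eq:initial}
    u(0)=-1,\qquad \dot u(0)=0,\qquad x(0)=0,\qquad \dot x(0)=1
  \end{equation}
  has period $2\tau(\varepsilon)$ and embeds $\R/2\tau(\varepsilon)\Z$ into the
  $(u,x)$--plane.
\end{Lem}

\begin{proof}
  For $\varepsilon=0$ and any $\ell$, the solution of \eqref{eq:reduced} and
  \eqref{eq:initial} is
  \begin{equation}\label{eq:circle}
    u=-\cos t,\qquad x=\sin t .
  \end{equation}
  For $(\varepsilon,\ell)$ near $(0,1/\sqrt8)$ the solution therefore exists on
  $[-3\pi,3\pi]$ and is analytic in $(t,\varepsilon,\ell)$. In
  \eqref{eq:circle} we have $\dot u(\pi)=0$ and $\ddot u(\pi)=-1$. So there is
  an analytic function $\tau(\varepsilon,\ell)$ with $\tau(0,\ell)=\pi$ and
  $\dot u(\tau)=0$. We want to choose $\ell$ so that also $x(\tau)=0$.

  Let $b_0(x)=(1+\varepsilon^2x^2)^{-1/2}$. The functions $b$ and $b_0$ are the
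  values of $w\mapsto(1+w)^{-1/2}$ at two points whose difference is
  \[ \varepsilon^2x^2\bigl((1+\varepsilon u)^{-2}-1\bigr)
     =-2\varepsilon^3x^2u+O(\varepsilon^4). \]
  Hence $b=b_0(x)+\varepsilon^3\beta(\varepsilon,u,x)$ with an analytic
  function $\beta$ satisfying $\beta(0,u,x)=x^2u$. We integrate the first
  equation of \eqref{eq:reduced} over $[0,\tau]$. Since $\dot u$ vanishes at
  both ends, we obtain the exact identity
  \begin{equation}\label{eq:drift}
    \int_0^{x(\tau)}b_0(\xi)\,d\xi=-\varepsilon^3\,G(\varepsilon,\ell),
  \end{equation}
  where
  \[ G(\varepsilon,\ell)=\int_0^\tau\Bigl(\frac{\ell^2}{(1+\varepsilon u)^3}
     +\beta(\varepsilon,u,x)\,\dot x\Bigr)dt . \]
  The function $G$ is analytic, and by \eqref{eq:circle}
  \[ G(0,\ell)=\int_0^\pi(\ell^2-\sin^2t\,\cos^2t)\,dt
     =\pi\bigl(\ell^2-\tfrac18\bigr). \]
  By the implicit function theorem there is an analytic function
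  $\ell(\varepsilon)$ with $\ell(0)=1/\sqrt8$ and
  $G(\varepsilon,\ell(\varepsilon))=0$. Put
  $\tau(\varepsilon)=\tau(\varepsilon,\ell(\varepsilon))$. Since $b_0>0$,
  equation \eqref{eq:drift} gives $x(\tau)=0$.

  The system \eqref{eq:reduced} is autonomous and invariant under
  $(t,u,x)\mapsto(-t,u,-x)$. By uniqueness, a solution with
  $\dot u(t_0)=x(t_0)=0$ satisfies
  \[ u(t_0+t)=u(t_0-t),\qquad x(t_0+t)=-x(t_0-t). \]
  Our solution has this symmetry for $t_0=0$ and for $t_0=\tau$, so it exists
  for all time and has period $2\tau$. Finally, as $\varepsilon\to0$ the
  $2\pi$--periodic curves $t\mapsto(u,x)(\tau t/\pi)$ converge in $C^1$ to the
  circle \eqref{eq:circle}. They are thus embedded for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  For small $\varepsilon>0$ let $(u,x)$ be the solution of
  Lemma~\ref{lem:periodic}. Put $r=\varepsilon^{-1}+u>0$ and define $\psi$ by
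  the third equation of \eqref{eq:cylindrical}. Then $\gamma=(re^{i\psi},x)$ is
  a regular real analytic solution of \eqref{eq:magnetic}. It lies on the torus
  of revolution whose meridian is the simple closed curve $(r,x)$.

  During each period $2\tau$ the angle $\psi$ increases by
  $2\pi\rho(\varepsilon)$, where
  \[ \rho(\varepsilon)=\frac{\ell(\varepsilon)\,\varepsilon^2}{2\pi}
     \int_0^{2\tau}\frac{dt}{(1+\varepsilon u)^2}
     =\frac{\varepsilon^2}{\sqrt8}+O(\varepsilon^3). \]
  Since $\rho$ is continuous, there is $\delta>0$ such that it takes every
  value in $(0,\delta)$. Given coprime $p$ and $q$ with $0<p/q<\delta$, choose
  $\varepsilon>0$ with $\rho(\varepsilon)=p/q$. Then $\gamma$ has period
  $2q\tau$.

  Suppose that $\gamma(t)=\gamma(t')$. As the meridian is embedded,
  $t'-t=2j\tau$ for some $j\in\Z$. Comparing angles gives $jp/q\in\Z$, so $q$
  divides $j$. Hence $\gamma$ embeds $\R/2q\tau\Z$ into $\R^3\setminus\{0\}$.
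  It runs $p$ times around the axis and $q$ times around the meridian, so it is
  a torus knot with group $\langle a,b\mid a^p=b^q\rangle$. By
  Lemmas~\ref{lem:magnetic} and \ref{lem:group}, the torus $M_{p,q}=M_\gamma$
  has the required properties.
\end{proof}

\section*{Appendix}

Proposition~\ref{pro:rigid} concerns translations and Theorem~\ref{th:main}
concerns rotations. Here we treat screw motions. The examples bifurcate from the
round sphere, in the manner of Burbea's rotating vortex patches \cite{Bu}.

Write $\R^{n+2}=\C\times\R^{n-1}\times\R$. Let $e$ now denote the unit vector
of the last factor, $\theta$ the polar angle of the first factor, and
$R=\partial_\theta$ the corresponding rotation field.

\begin{The*}
  Let $n\geq2$ and $m\geq2$. Arbitrarily close to the unit sphere
  $S^n\subset\C\times\R^{n-1}$ there are embedded spheres in $\R^{n+2}$ that
  have $m$--fold rotational symmetry, are not round, and are stationary with
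  respect to $K=-ne+\omega R$ for some $\omega$ close to
  \[ \omega_m=\sqrt{\bigl(1-\tfrac1m\bigr)(m+n-1)(m+n)} . \]
\end{The*}

We use the theorem of Crandall and Rabinowitz \cite{CR}. Let $F(\omega,w)$ be a
smooth map between Banach spaces, depending on a real parameter $\omega$, with
$F(\omega,0)=0$, and let $L_\omega=D_wF(\omega,0)$. Suppose that $L_{\omega_0}$
is Fredholm of index zero, that its kernel is spanned by $w_0\neq0$, and that
$(\partial_\omega L_\omega)w_0$ at $\omega_0$ is not in its range. Then $F=0$
has a curve of solutions $\omega=\omega_0+o(1)$, $w=sw_0+o(s)$ as $s\to0$.

\begin{proof}
  Consider the embeddings $f(y)=(1+u(y))\,y+v(y)\,e$ of $S^n$, for small
  $w=(u,v)$. We orient $S^n$ so that $Jy=e$ when $w=0$. Put $E=JH-K^\perp$ and
  \[ F(\omega,w)=\bigl(\langle E,e\rangle,\,-\langle E,y\rangle\bigr). \]
  Since $E$ is normal to $f$, for small $w$ it vanishes if and only if $F$
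  does. For $w=0$ we have $JH=-ne=K^\perp$, so $F(\omega,0)=0$.

  We restrict to pairs $(u,v)$ that are invariant under $O(n-1)$ and under
  $\theta\mapsto\theta+2\pi/m$, with $u$ even and $v$ odd in $\theta$. The
  first two symmetries preserve $J$ and $K$. The isometry that reverses both
  $\theta$ and $e$ changes the signs of both $J$ and $K$. Hence $F$ maps small
  $C^{2,\alpha}$ pairs with these symmetries smoothly to $C^{0,\alpha}$ pairs
  with the same symmetries.

  To first order in $w$, an oriented orthonormal normal frame is
  $\nu_1=y-\nabla u$, $\nu_2=e-\nabla v$, and
  \begin{align*}
    \langle H,\nu_1\rangle&=-n+\Delta u+nu, &
    \langle K,\nu_1\rangle&=-\omega u_\theta,\\
    \langle H,\nu_2\rangle&=\Delta v, &
    \langle K,\nu_2\rangle&=-n-\omega v_\theta .
  \end{align*}
  Using $JH=\langle H,\nu_1\rangle\nu_2-\langle H,\nu_2\rangle\nu_1$ we find
  \[ L_\omega(u,v)=(\Delta u+nu+\omega v_\theta,\ \Delta v-\omega u_\theta). \]
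  This operator is elliptic and formally self--adjoint. So it is Fredholm of
  index zero, and its range is the $L^2$--orthogonal complement of its kernel.

  The $O(n-1)$--invariant spherical harmonics of degree $l$ have eigenvalue
  $\lambda_l=l(l+n-1)$. They are spanned by functions $P_{lk}\cos k\theta$ and
  $P_{lk}\sin k\theta$, where $0\leq k\leq l$, the number $l-k$ is even, and
  $P_{lk}$ does not depend on $\theta$. Our symmetries leave the pairs
  \[ (u,v)=(aP_{lk}\cos k\theta,\ cP_{lk}\sin k\theta),\qquad
     a,c\in\R,\quad k\in m\Z . \]
  For $k=0$ we have $v=0$ and $l$ even, so $\lambda_l\neq n$ and there is no
  kernel. For $k\geq m$ the pair is in the kernel if and only if
  \[ (\lambda_l-n)\,a=\omega k\,c,\qquad \lambda_l\,c=\omega k\,a . \]
  A nonzero solution exists exactly when $\omega^2=\lambda_l(\lambda_l-n)/k^2$.
  It is then unique up to scale, and $ac\neq0$. Now
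  \[ \frac{\lambda_l(\lambda_l-n)}{k^2}\ \geq\
     \frac{\lambda_k(\lambda_k-n)}{k^2}
     =\bigl(1-\tfrac1k\bigr)(k+n-1)(k+n)\ \geq\ \omega_m^2, \]
  with equality throughout only for $l=k=m$. Thus the kernel of $L_{\omega_m}$
  is spanned by a single pair $w_0=(u_0,v_0)$. Moreover
  \[ \langle(\partial_\omega L_\omega)w_0,w_0\rangle_{L^2}
     =2\int_{S^n}u_0\,(v_0)_\theta
     =2m\,ac\int_{S^n}P_{mm}^2\cos^2m\theta\neq0, \]
  so $(\partial_\omega L_\omega)w_0$ is not in the range.

  The theorem of Crandall and Rabinowitz now gives solutions $w=sw_0+o(s)$,
  which are smooth by elliptic regularity. The round spheres near $S^n$ form a
  finite dimensional manifold whose tangent space consists of pairs of
  harmonics of degree at most one. Since $m\geq2$, our solutions are not round
  for small $s\neq0$.
\end{proof}

\end{document}
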